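\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\boxed{\text{#1}}\ }

\begin{document}

\title[Third Robin eigenvalue: all parameters]{The sharp upper bound on the third Robin eigenvalue: all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every real $\alpha$, the supremum of the area-normalized third Robin eigenvalue over simply-connected planar domains, the Robin parameter being $\alpha$ divided by the perimeter. Two equal disks were known to give the supremum for $\alpha\in[-4\pi,4\pi]$. This interval cannot be enlarged at either end: the supremum equals $\alpha+4\pi$ below it and $\alpha+2\pi(j_{0,1}^2-2)$ above it, and is approached there by two corrugated disks attached to a thin strip. We also find the supremum of the second eigenvalue for all $\alpha$, and of the $k$th for $\alpha\le-2\pi(k-1)$. For domains with holes the bound on the third eigenvalue fails at every $\alpha\ne0$, and we find its sharp replacement for $0\le\alpha\le\alpha_*\simeq830$.
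\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with area $A$ and perimeter $L$. Given $\alpha\in\R$, write $\lambda_k(\Omega;\alpha/L)$, $k=1,2,\dots$, for the eigenvalues, listed with multiplicity, of
\[
\begin{split}
-\Delta u&=\lambda u\quad\text{in $\Omega$,}\\
\partial_\nu u+\frac{\alpha}{L}\,u&=0\quad\ \ \text{on $\partial\Omega$.}
\end{split}
\]
For a membrane held by springs along its rim, $\alpha$ is the combined stiffness of the springs. The product $\lambda_k(\Omega;\alpha/L)A$ does not change under dilation, and we ask how large it can be.

For $k=1$ the supremum is $\alpha$, and thin rectangles approach it \cite[Theorem A]{FL20}. For $k=2$, Freitas and Laugesen \cite[Theorem B]{FL20} proved that the unit disk $\D$ is the maximizer among simply-connected domains when $|\alpha|\le2\pi$. For $k=3$, the two-disk inequality
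\begin{equation}\label{eq:twodisk}
\lambda_3(\Omega;\alpha/L)A<2\pi\lambda_2(\D;\alpha/4\pi)
\end{equation}
was proved for simply-connected domains by Girouard and Laugesen \cite{GL21} when $-4\pi\le\alpha\le0$, and by Kim and Laugesen \cite{KL25} when $0<\alpha\le4\pi$. The latter authors note that it fails for $\alpha>65.4$. Its true range of validity, and the correct bound outside that range, were left undetermined.

This paper answers both questions. Let $j=j_{0,1}\simeq2.405$ be the first positive zero of the Bessel function $J_0$.

\begin{theorem}[Sharp bound on the third eigenvalue, for all parameters]\label{th:main}
Let $\alpha\in\R$. Every simply-connected bounded Lipschitz domain $\Omega\subset\R^2$ satisfies
\[
\lambda_3(\Omega;\alpha/L)A<
\begin{cases}
\alpha+4\pi&\text{if $\alpha\le-4\pi$,}\\
2\pi\lambda_2(\D;\alpha/4\pi)&\text{if $-4\pi\le\alpha\le4\pi$,}\\
\alpha+2\pi(j^2-2)&\text{if $\alpha\ge4\pi$.}
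\end{cases}
\]
For every $\alpha$, the right side is the supremum of the left side over such domains.
\end{theorem}

\begin{corollary}[Exact range for two disks]\label{co:range}
Inequality \eqref{eq:twodisk} holds for all simply-connected bounded Lipschitz domains if and only if $|\alpha|\le4\pi$. For every other $\alpha$, some simply-connected polygon satisfies the reverse strict inequality.
\end{corollary}

The new extremal configurations arise as follows. By corrugating the boundary, one can share out the total stiffness $\alpha$ at will among the parts of a domain. Any share given to a thin strip is added one-for-one to $\lambda_3A$. When $\alpha>4\pi$, it is best to give $2\pi$ to each of two disks and the remainder to a strip. When $\alpha<-4\pi$, each disk takes $-2\pi$ and shrinks to a point, while the strip takes the remainder and all of the area.

The right side in Theorem \ref{th:main} equals $2\Lambda(\alpha/2)$, where
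\[
\Lambda(\alpha)=
\begin{cases}
\alpha+2\pi&\text{if $\alpha\le-2\pi$,}\\
\pi\lambda_2(\D;\alpha/2\pi)&\text{if $-2\pi\le\alpha\le2\pi$,}\\
\alpha+\pi(j^2-2)&\text{if $\alpha\ge2\pi$.}
\end{cases}
\]
This function solves the problem for the second eigenvalue as well.

\begin{theorem}[Second and higher eigenvalues]\label{th:other}
Take suprema over simply-connected bounded Lipschitz domains.

\textup{(i)} For every $\alpha\in\R$ one has $\sup\lambda_2(\Omega;\alpha/L)A=\Lambda(\alpha)$. If $|\alpha|>2\pi$ then no domain attains the supremum; in particular the disk does not.

\textup{(ii)} If $k\ge2$ and $\alpha\le-2\pi(k-1)$ then $\sup\lambda_k(\Omega;\alpha/L)A=\alpha+2\pi(k-1)$. The supremum is not attained when $\alpha<-2\pi(k-1)$.
\end{theorem}

Freitas and Laugesen \cite[Section 2]{FL20} suggested that the disk might maximize the second eigenvalue for all negative $\alpha$, and expected it to do so for some $\alpha$ beyond $2\pi$. Part (i) disproves both suggestions.

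Our last result concerns the topological hypothesis. In the Neumann case $\alpha=0$ it can be dropped, by a theorem of Bucur and Henrot \cite{BH19}. No other parameter has that property. Let $q=j_{1,1}'\simeq1.841$ be the first positive zero of $J_1'$.

\begin{theorem}[Domains with holes]\label{th:holes}
\textup{(i)} Let $\alpha\ge0$, and define $t\ge0$ by
\[
\alpha=2\pi\big(q^2(e^{2t}-1)-2t\big).
\]
Every bounded Lipschitz domain $\Omega\subset\R^2$ satisfies
\[
\lambda_3(\Omega;\alpha/L)A<2\pi q^2e^{2t}.
\]
The constant is best possible when $t\le\pi-\arctan q^2$, that is, when $0\le\alpha\le\alpha_*\simeq830$.

\textup{(ii)} For each $\alpha\neq0$, some multiply connected polygon has $\lambda_3(\Omega;\alpha/L)A>2\Lambda(\alpha/2)$.
\end{theorem}

We do not determine the supremum over domains with holes when $\alpha<0$ or $\alpha>\alpha_*$. Nor do we determine the simply-connected supremum when $k\ge4$ and $\alpha>-2\pi(k-1)$.

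\subsection*{Plan of the paper}
Section \ref{sec:mainproof} deduces Theorem \ref{th:main}, Corollary \ref{co:range} and Theorem \ref{th:other} from the results of the following three sections. The key to the upper bounds is to freeze the Robin parameter of the transplanted disk eigenfunction at $\pm1$ once $\alpha$ leaves the known interval. The trial functions are built in Section \ref{sec:trial} and made orthogonal to the lower eigenfunctions in Section \ref{sec:orth}. Section \ref{sec:approx} shows how disconnected sets with nonconstant Robin parameter can be imitated by polygons, which yields all the lower bounds. Theorem \ref{th:holes} is proved in Section \ref{sec:holes}, and facts about the disk are in Appendix \ref{sec:disk}.

\subsection*{Literature on upper bounds, and sources of the methods}
The conformal method goes back to Szeg\H{o} \cite{S54}, and the method for arbitrary domains to Weinberger \cite{W56}. Both treated the second Neumann eigenvalue. Their folded versions, for the third eigenvalue, are due respectively to Girouard, Nadirashvili and Polterovich \cite{GNP09} and to Bucur and Henrot \cite{BH19}. At the endpoint $\alpha=-2\pi(k-1)$, Theorem \ref{th:other}(ii) amounts to the Steklov inequality of Hersch, Payne and Schiffer \cite{HPS75} together with its sharpness, which was proved by Girouard and Polterovich \cite{GP10}.

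Liu, Long and Zou \cite{LLZ26} recently proved the two-disk Neumann inequality on surfaces with curvature bounded above. They use a quotient of two M\"obius maps as a coordinate, and obtain orthogonality from a degree computation on the bidisk. Lemma \ref{le:trial} and Proposition \ref{pr:orth} below are versions of those two devices, with proofs included. Wang and Wang \cite{WW26} treat the third Robin eigenvalue on such surfaces for $-4\pi\le\alpha\le4\pi$, and in the plane their bound is \eqref{eq:twodisk}. Two features of our argument have counterparts in their paper: a tangent-line continuation of the disk problem past Robin parameter $1$, which is an auxiliary tool for them, and a shrinking corrugated disk, which they use in positive curvature.

Oscillating boundaries were used to produce Steklov weights by Bucur and Nahon \cite{BN21} and by Karpukhin and Lagac\'e \cite{KLa22}. Perforation was used to produce interior weights by Girouard, Henrot and Lagac\'e \cite{GHL21} and by Girouard, Karpukhin and Lagac\'e \cite{GKL21}. Proposition \ref{pr:rational} is in the spirit of Fisher and Micchelli's use of Borsuk's theorem with Blaschke products \cite{FM80}.

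\section{\bf Proof of Theorem \ref{th:main}}\label{sec:mainproof}

Abbreviate $\lambda_k=\lambda_k(\Omega;\alpha/L)$, and let $f_1>0,f_2,f_3,\dots$ be corresponding real orthogonal eigenfunctions. By the Rayleigh principle, each $u\in H^1(\Omega;\C)$ orthogonal in $L^2$ to $f_1,\dots,f_{k-1}$ satisfies
\begin{equation}\label{eq:rayleigh}
\lambda_k\int_\Omega|u|^2\,dA\le\int_\Omega|\nabla u|^2\,dA+\frac{\alpha}{L}\int_{\partial\Omega}|u|^2\,ds .
\end{equation}
If equality holds and $u\not\equiv0$, then $u$ is an eigenfunction for $\lambda_k$.

Put $\mu(\beta)=\lambda_2(\D;\beta)$. For $\beta\in[-1,1]$, let $v=g(r)e^{i\theta}$ be the eigenfunction for $\mu(\beta)$ with $g(1)=1$, and let
\[
E=\int_\D|\nabla v|^2\,dA,\qquad M=\frac1\pi\int_\D|v|^2\,dA .
\]
Then
\begin{equation}\label{eq:diskidentity}
E+2\pi\beta=\pi\mu(\beta)M .
\end{equation}
By Appendix \ref{sec:disk}, for $\beta=-1$ one has $v(z)=z$, $\mu=0$ and $E=2\pi$; for $\beta>-1$ one has $\mu>0$; and for $\beta=1$ one has $\mu=j^2$ and $M=1$.

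\subsection*{The upper bound}
Let $\beta$ be the point of $[-1,1]$ nearest to $\alpha/4\pi$. Proposition \ref{pr:orth}(ii) provides a nonconstant trial function $u$, built from $v$, that is orthogonal to $f_1$ and $f_2$. By Lemma \ref{le:trial}, it has $|u|=1$ on $\partial\Omega$ and Dirichlet integral $dE$, where $d=1$ or $2$. Thus
\begin{equation}\label{eq:basic}
\lambda_3\int_\Omega|u|^2\,dA\le dE+\alpha .
\end{equation}

Suppose $\alpha>-4\pi$. Either $\alpha=4\pi\beta$, or else $\beta=1$ and $M=1$. In both cases \eqref{eq:diskidentity} gives
\[
2E+\alpha=2\pi\mu(\beta)M+\alpha-4\pi\beta=2\Lambda(\alpha/2)M .
\]
Since $\Lambda(\alpha/2)>0$, we may assume $\lambda_3>0$. Then Lemma \ref{le:trial}(i) and \eqref{eq:basic} imply
\[
\lambda_3MA\le\lambda_3\int_\Omega|u|^2\,dA\le dE+\alpha\le2\Lambda(\alpha/2)M .
\]
The first inequality is strict if $d=2$, and the last is strict if $d=1$. Hence $\lambda_3A<2\Lambda(\alpha/2)$.

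Suppose $\alpha\le-4\pi$, so that $\beta=-1$. The right side of \eqref{eq:basic} is at most $\alpha+4\pi\le0$, and so $\lambda_3\le0$. By Lemma \ref{le:trial}(ii) we have $|u|<1$ almost everywhere. If $\lambda_3<0$, it follows that
\[
\lambda_3A<\lambda_3\int_\Omega|u|^2\,dA\le\alpha+4\pi .
\]
If $\lambda_3=0$, then $\alpha=-4\pi$, $d=2$, and equality holds in \eqref{eq:rayleigh}, so that $u$ is harmonic. But by Lemma \ref{le:trial}(ii), the function $|u|$ attains its maximum at an interior point. This contradicts the maximum principle.

\subsection*{Sharpness}
We show for every integer $m\ge1$ and every $\alpha\in\R$ that
\begin{equation}\label{eq:lower}
\sup\lambda_{m+1}(\Omega;\alpha/L)A\ge m\Lambda(\alpha/m),
\end{equation}
the supremum being over simply-connected polygons. The case $m=2$ finishes the proof of Theorem \ref{th:main}.

Say that a component with perimeter $L_i$ and Robin parameter $\sigma_i$ \emph{carries weight} $\sigma_iL_i$. By Proposition \ref{pr:approx}, we may use as a competitor in \eqref{eq:lower} any finite disjoint union $U$ of disks and rectangles whose weights have a common sign and add up to $\alpha$. The spectrum of $U$ is the union of the spectra of its components. We also use the fact \cite[Theorem A]{FL20} that for $\gamma\ne0$, rectangles $\mathcal R$ carrying weight $\gamma$ satisfy
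\begin{equation}\label{eq:strip}
\lambda_1(\mathcal R)\,|\mathcal R|\to\gamma\qquad\text{as the aspect ratio tends to infinity.}
\end{equation}

\emph{Case $|\alpha|\le2\pi m$.} Take $m$ unit disks, each of weight $\alpha/m$. Then $\lambda_{m+1}(U)|U|=m\pi\mu(\alpha/2\pi m)$.

\emph{Case $\alpha>2\pi m$.} Take $m$ unit disks of weight $2\pi$, each of which has second eigenvalue $j^2$. Add a rectangle of weight $\gamma=\alpha-2\pi m$, dilated so that its first eigenvalue is $j^2$. Then $\lambda_{m+1}(U)=j^2$, and \eqref{eq:strip} gives
\[
\lambda_{m+1}(U)|U|=m\pi j^2+\lambda_1(\mathcal R)|\mathcal R|\to\alpha+m\pi(j^2-2).
\]

\emph{Case $\alpha<-2\pi m$.} Take $m$ disks of radius $\e$ and weight $-2\pi$, each of which has second eigenvalue $0$. Add a rectangle of area $1$ and weight $\gamma=\alpha+2\pi m<0$. Its first eigenvalue is negative, and so at most $m$ eigenvalues of $U$ lie below it. Hence
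\[
\lambda_{m+1}(U)|U|\ge\lambda_1(\mathcal R)(1+m\pi\e^2).
\]
The right side tends to $\alpha+2\pi m$ as $\e\to0$ and the rectangle degenerates. This proves \eqref{eq:lower}. \qed

\subsection*{Proof of Corollary \ref{co:range}}
In view of Theorem \ref{th:main} and \eqref{eq:lower}, it suffices to show that
\begin{equation}\label{eq:diskloses}
\pi\mu(\beta)<\Lambda(2\pi\beta)\qquad\text{when $|\beta|>1$.}
\end{equation}
The ground state of the disk is radial, so every function of the form $g(r)e^{i\theta}$ is admissible for $\mu(\beta)$. For $\beta>1$, use the eigenfunction belonging to parameter $1$. It violates the boundary condition with parameter $\beta$, and so $\pi\mu(\beta)<\pi j^2+2\pi(\beta-1)=\Lambda(2\pi\beta)$. For $\beta<-1$, the trial function $z$ gives $\pi\mu(\beta)\le4\pi(1+\beta)<2\pi(1+\beta)=\Lambda(2\pi\beta)$. \qed

\subsection*{Proof of Theorem \ref{th:other}}
The lower bounds are contained in \eqref{eq:lower}.

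For (ii), let $m=k-1$ and insert the function from Proposition \ref{pr:rational} into \eqref{eq:rayleigh}. This gives $\lambda_k\int_\Omega|u|^2\,dA\le\alpha+2\pi m\le0$, with $|u|<1$ almost everywhere. Hence $\lambda_kA\le\alpha+2\pi m$. If $\alpha<-2\pi m$ then $\lambda_k<0$, and the inequality is strict.

Part (i) for $\alpha\le-2\pi$ is the case $k=2$ of (ii). For $\alpha>-2\pi$, take $\beta=\min(\alpha/2\pi,1)$ and the trial function from Proposition \ref{pr:orth}(i), which has $d=1$. We may assume $\lambda_2>0$. As before,
\[
\lambda_2MA\le\lambda_2\int_\Omega|u|^2\,dA\le E+\alpha=\Lambda(\alpha)M .
\]
By Lemma \ref{le:trial}(i), equality throughout forces $\Omega$ to be a disk. When $\alpha>2\pi$, the disk is excluded by \eqref{eq:diskloses}. \qed

\section{\bf M\"obius transformations, the fold map, and trial functions}\label{sec:trial}

In this section and the next, $\Omega$ is simply connected and $\psi:\Omega\to\D$ is a fixed conformal map. A simply-connected bounded Lipschitz domain is a Jordan domain, so $\psi$ extends to a homeomorphism of the closures.

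\subsection*{M\"obius transformations}
For $a\in\overline\D$, let
\[
B_a(z)=\frac{z-a}{1-\overline az}.
\]
This is an automorphism of the disk when $|a|<1$, and is the constant $-a$ when $|a|=1$.

\subsection*{Fold map}
Fold the Riemann sphere onto the closed unit disk by
\[
F(w)=
\begin{cases}
w&\text{if $|w|\le1$,}\\
1/\overline w&\text{if $1<|w|\le\infty$.}
\end{cases}
\]
This map is Lipschitz in the spherical metric, and $F(\omega w)=\omega F(w)$ when $|\omega|=1$. If $f$ is a rational function with $|f|=1$ on the unit circle, then $F\circ f$ is Lipschitz on $\overline\D$. By conformal invariance of the Dirichlet integral, $F\circ f\circ\psi$ then belongs to $H^1(\Omega)\cap C(\overline\Omega)$, and it has modulus $1$ on $\partial\Omega$. The same is true after composing with the smooth function $v$.

\subsection*{Trial functions}
Fix $\beta\in[-1,1]$, and let $v$ be as in Section \ref{sec:mainproof}. For $a,c\in\overline\D$, define
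\[
\Phi_{a,c}=F\circ(B_a/B_c),\qquad u_{a,c}=v\circ\Phi_{a,c}\circ\psi .
\]
If $a=c$, or if $|a|=|c|=1$, then $u_{a,c}$ is a constant of modulus $1$. Also,
\begin{equation}\label{eq:faces}
\Phi_{a,c}=-\overline c\,B_a\quad\text{if $|c|=1$,}\qquad\qquad
\Phi_{a,c}=-a\,\overline{B_c}\quad\text{if $|a|=1$.}
\end{equation}
For fixed $z\in\D$, the value $\Phi_{a,c}(z)$ is continuous in $(a,c)\in\overline\D\times\overline\D$, except possibly at $a=c=z$. By dominated convergence, $(a,c)\mapsto u_{a,c}$ is continuous from $\overline\D\times\overline\D$ into $L^2(\Omega)$.

\begin{lemma}[Energy and mass of the trial functions]\label{le:trial}
Suppose $u=u_{a,c}$ is nonconstant. Let $d=2$ if $a,c\in\D$, and $d=1$ otherwise. Then $|u|=1$ on $\partial\Omega$ and $\int_\Omega|\nabla u|^2\,dA=dE$. Further:

\textup{(i)} if $\beta>-1$ then $\int_\Omega|u|^2\,dA\ge MA$, with strict inequality unless $d=1$ and $\Omega$ is a disk;

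\textup{(ii)} if $\beta=-1$ then $|u|\le1$, with $|u|<1$ almost everywhere, and when $d=2$ one has $|u|=1$ at some point of $\Omega$.
\end{lemma}

\begin{proof}
If $d=1$, then by \eqref{eq:faces} the map $\Phi_{a,c}\circ\psi$ takes $\Omega$ conformally or anticonformally onto $\D$.

If $d=2$ then $a\neq c$. Since $|B_a(z)|$ is the pseudohyperbolic distance from $z$ to $a$, the set $\{z\in\D:|B_a|=|B_c|\}$ is a hyperbolic geodesic separating $a$ from $c$. On the side containing $a$, the function $\Phi_{a,c}=B_a/B_c$ is holomorphic, has a single simple zero, and tends to $1$ in modulus at the boundary. It is therefore a proper map of degree one onto $\D$, that is, a conformal map. On the other side, $\Phi_{a,c}=\overline{B_c/B_a}$ is anticonformal onto $\D$ for the same reason. Thus an arc cuts $\Omega$ into two domains, each of which is mapped conformally or anticonformally onto $\D$ by $\Phi_{a,c}\circ\psi$. On the arc, $|\Phi_{a,c}\circ\psi|=1$.

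Each of the $d$ pieces contributes $E$ to the Dirichlet integral. Part (i) follows by applying Lemma \ref{le:szego} to each piece, since two disjoint disks cannot share a boundary arc. Part (ii) holds because $v(z)=z$.
\end{proof}

\section{\bf Orthogonality of trial functions}\label{sec:orth}

Normalize $\int_\Omega f_1\,dA=1$, and put $f_*=f_2-(\int_\Omega f_2\,dA)f_1$. Then $f_*$ has integral zero, and orthogonality to $f_1,f_2$ is the same as orthogonality to $f_1,f_*$. No nonzero constant is orthogonal to $f_1$, so the functions produced in this section are nonconstant. Note that the parameter $\beta$ need not be related to $\alpha$.

\begin{proposition}[Orthogonality to the first two eigenfunctions]\label{pr:orth}
Let $\alpha\in\R$ and $\beta\in[-1,1]$.

\textup{(i)} For some $a\in\D$, the function $u_{a,1}$ is orthogonal to $f_1$.

\textup{(ii)} For some $a,c\in\overline\D$, the function $u_{a,c}$ is orthogonal to $f_1$ and $f_2$.
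\end{proposition}

\begin{proof}
Define continuous maps into $\C^2$ by
\[
V(a,c)=\int_\Omega u_{a,c}\,(f_1,f_*)\,dA,\qquad
H(a)=\int_\Omega(v\circ B_a\circ\psi)\,(f_1,f_*)\,dA .
\]
When $|a|=1$ we have $H(a)=(-a,0)$. The function $v$ commutes with rotations and with complex conjugation, and $f_1,f_*$ are real. Hence \eqref{eq:faces} gives
\begin{equation}\label{eq:Vfaces}
V(a,c)=-\overline c\,H(a)\quad\text{if $|c|=1$,}\qquad\qquad
V(a,c)=-a\,\overline{H(c)}\quad\text{if $|a|=1$.}
\end{equation}
The first component of $H$ winds once around $0$ on the unit circle, and so it vanishes somewhere in $\D$. This proves (i).

If $H$ has a zero, then (ii) follows from \eqref{eq:Vfaces}. Suppose it has none. Since $\C^2\setminus\{0\}$ has trivial second homotopy group, $H$ can be deformed within $\C^2\setminus\{0\}$, keeping its boundary values fixed, to
\[
H_0(a)=(-a,\,1-|a|^2).
\]
Insert this deformation into \eqref{eq:Vfaces}. At every stage both formulas give $(a\overline c,0)$ on the torus $|a|=|c|=1$. We therefore obtain a nonvanishing homotopy, on the boundary of the bidisk, from $V$ to the map $V_1$, where
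\[
V_s(a,c)=\big(a\overline c,\ -\overline c\,(1-s|a|^2)-a\,(1-s|c|^2)\big),\qquad0\le s\le1 .
\]
Each $V_s$ vanishes only at $a=c=0$. So $V$ has the same Brouwer degree on the bidisk, with respect to $0$, as $V_0(a,c)=(a\overline c,-a-\overline c)$.

The map $V_0$ is holomorphic in $(a,\overline c)$, and sends that pair to the coefficients of the monic quadratic with roots $a$ and $\overline c$. A generic value near $0$ therefore has exactly two preimages, with the same orientation. The degree is $\pm2\ne0$, and so $V$ has a zero.
\end{proof}

For higher eigenvalues we fold arbitrary rational functions. We use the following form of the Borsuk--Ulam theorem \cite{D83}: if a nontrivial finite group acts freely on $\Sp^n$ and on $\Sp^l$, and a continuous equivariant map $\Sp^n\to\Sp^l$ exists, then $n\le l$.

\begin{proposition}[Orthogonality to $m$ eigenfunctions]\label{pr:rational}
For each $m\ge1$, there exists $u\in H^1(\Omega)\cap C(\overline\Omega)$ orthogonal to $f_1,\dots,f_m$ such that $|u|=1$ on $\partial\Omega$, $|u|<1$ almost everywhere in $\Omega$, and $\int_\Omega|\nabla u|^2\,dA\le2\pi m$.
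\end{proposition}

\begin{proof}
Identify $\Sp^{2m+1}$ with the polynomials $p(z)=\sum_{n=0}^mp_nz^n$ satisfying $\sum|p_n|^2=1$. Let $p^*(z)=\sum_{n=0}^m\overline{p_n}\,z^{m-n}$. The rational function $p/p^*$ has degree $d\le m$ and modulus $1$ on the unit circle. Put
\[
u_p=F\circ(p/p^*)\circ\psi .
\]
Dominated convergence shows that $u_p\in L^2(\Omega)$ depends continuously on $p$, and clearly $u_{\omega p}=\omega^2u_p$ when $|\omega|=1$.

If the vector $(\int_\Omega u_pf_n\,dA)_{n=1}^m\in\C^m$ never vanished, then normalizing it would give a map $\Sp^{2m+1}\to\Sp^{2m-1}$. This map would be equivariant for the free actions of the cube roots of unity by $\omega$ and by $\omega^2$, which is impossible. So some $u_p$ is orthogonal to $f_1,\dots,f_m$. For this $p$ the function $p/p^*$ is nonconstant, and hence $|u_p|<1$ almost everywhere.

The Dirichlet integral of $F$ over the sphere is $4\pi$, so that of $F\circ(p/p^*)$ is $4\pi d$. By the reflection principle, $F\circ(p/p^*)$ is invariant under $z\mapsto1/\overline z$. Hence exactly half of this integral comes from $\D$, and $\int_\Omega|\nabla u_p|^2\,dA=2\pi d$.
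\end{proof}

\section{\bf Approximation by polygons}\label{sec:approx}

Let $U$ be a finite disjoint union of bounded Lipschitz domains, and let $\sigma\in L^\infty(\partial U)$ and $W\in L^\infty(U)$ be real. Write $\lambda_k(U;\sigma,W)$ for the eigenvalues in $L^2(U)$ of the form
\[
Q(u)=\int_U|\nabla u|^2\,dA+\int_{\partial U}\sigma u^2\,ds+\int_UWu^2\,dA,\qquad u\in H^1(U;\R).
\]
The \emph{total weight} is $\int_{\partial U}\sigma\,ds+\int_UW\,dA$. Under dilation by a factor $\e$ we divide $\sigma$ by $\e$ and $W$ by $\e^2$, which preserves the total weight and the products $\lambda_k|U|$. A \emph{polygon} means a connected Lipschitz domain bounded by finitely many segments.

\begin{proposition}[Realizing variable weights]\label{pr:approx}
Let $U$ be a finite disjoint union of disks and rectangles, with $\sigma$ constant on the boundary of each component. Suppose that $\sigma$ and $W$ are both nonnegative or both nonpositive, with total weight $\alpha$. Then for each $k\ge1$ and $\e>0$, some polygon $\Omega$ satisfies
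\[
\lambda_k(\Omega;\alpha/L)A>\lambda_k(U;\sigma,W)\,|U|-\e .
\]
If $W=0$ then $\Omega$ can be taken simply connected.
\end{proposition}

\begin{proof}
We modify the configuration in four steps. Each step keeps the total weight and the sign condition, changes the area arbitrarily little, and decreases $\lambda_k$ arbitrarily little, if at all. When $\alpha=0$ the weights vanish, and only the first two steps are needed.

Since $H^1(U)$ embeds in $L^4(U)$ and in $L^4(\partial U)$, the minimax principle shows that
\begin{equation}\label{eq:cont}
\text{$\lambda_k(U;\sigma,W)$ is continuous in $(\sigma,W)\in L^2(\partial U)\times L^2(U)$.}
\end{equation}
Whenever we perturb the weights, we multiply them by a constant close to $1$ to restore the total weight, without further comment.

\step{Step 1 --- replace disks by regular polygons.}
Replace each disk by an inscribed regular $4n$-gon having two vertical sides, and transplant the weights by radial stretching. The stretching maps have bi-Lipschitz constants tending to $1$ as $n\to\infty$. Thus the pulled-back forms and $L^2$ inner products converge in the norm of bilinear forms on $H^1(U)$, and the eigenvalues converge. After rotating the rectangles, every component is a convex polygon with a vertical side at its left end and at its right end.

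\step{Step 2 --- join the components.}
Translate the components into consecutive vertical strips, in such a way that the facing sides of neighbors overlap in a segment of length $\delta$. The interior of the union of their closures is a simply-connected polygon $P$. Give $P$ the inherited weights.

Restriction embeds $H^1(P)$ into $H^1(U)$. Under this embedding the form on $P$ becomes the form on $U$ with $\sigma$ replaced by the function $\sigma_\delta$ that vanishes on the contact segments and equals $\sigma$ elsewhere. Hence $\lambda_k(P;\sigma,W)\ge\lambda_k(U;\sigma_\delta,W)$. The right side tends to $\lambda_k(U;\sigma,W)$ as $\delta\to0$, by \eqref{eq:cont}. Fix a small $\delta$.

\step{Step 3 --- replace the potential by holes.}
Skip this step if $W=0$. By \eqref{eq:cont}, we may assume that $W$ is constant on each of finitely many nonoverlapping congruent closed squares in $P$, and is zero elsewhere. Subdivide those squares into cells $K$ of side $h$. Remove from each cell the concentric closed square $S$ of side $h^2$, and call the resulting polygon $P_h$. Discard the potential, keep $\sigma$ on $\partial P$, and put the Robin parameter $W|_K/4$ on $\partial S$. The total weight is unchanged, because $\partial S$ has length $4h^2$. Write $Q_h$ for the new form, and $C$ for constants independent of $h$.

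By scaling a fixed extension operator, each $u\in H^1(P_h)$ extends linearly into the holes with
\[
\int_S|\nabla u|^2\,dA\le C\int_{2S\setminus S}|\nabla u|^2\,dA ,
\]
where $2S$ is the concentric double of $S$. Let $\bar u$ be the mean of the extended function over $K$. The Poincar\'e inequality on $K$, and the trace inequality on horizontal and vertical segments in $K$, give
\[
\int_K(u-\bar u)^2\,dA\le Ch^2\int_K|\nabla u|^2\,dA,\qquad
\int_{\partial S}(u-\bar u)^2\,ds\le Ch\int_K|\nabla u|^2\,dA .
\]
The measures $dA$ on $K$ and $\frac14ds$ on $\partial S$ have the same mass, so it follows that
\[
\Big|\frac14\int_{\partial S}u^2\,ds-\int_Ku^2\,dA\Big|\le Ch^{1/2}\|u\|^2_{H^1(K)} .
\]
Also, the holes have total area $O(h^2)$, and $H^1(P)\subset L^4(P)$. Therefore
\begin{align*}
Q_h(u)&=\int_{P_h}|\nabla u|^2\,dA+\int_{\partial P}\sigma u^2\,ds+\int_PWu^2\,dA+O(h^{1/2})\|u\|_{H^1(P)}^2,\\
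\int_{P_h}u^2\,dA&=\int_Pu^2\,dA+O(h)\|u\|_{H^1(P)}^2 .
\end{align*}
Combine these formulas with the extension estimate and with the inequality $\int_{\partial P}u^2\le\kappa\int_P|\nabla u|^2+C_\kappa\int_Pu^2$, valid for each $\kappa>0$. For small $h$ we get
\[
\|u\|^2_{H^1(P)}\le C\Big(Q_h(u)+C\int_{P_h}u^2\,dA\Big).
\]

Let $\ell$ be the lower limit of the $k$th eigenvalue of $Q_h$ as $h\to0$. We claim $\ell\ge\lambda_k(P;\sigma,W)$, and may assume $\ell<\infty$. Along a sequence realizing $\ell$, the extensions of the first $k$ orthonormal eigenfunctions are bounded in $H^1(P)$. After passing to a subsequence, they converge weakly in $H^1(P)$, and strongly in $L^2(P)$ and $L^2(\partial P)$, to an orthonormal family. If $u_h\to u$ is a fixed unit linear combination of them, then $1_{P_h}\nabla u_h\rightharpoonup\nabla u$ weakly in $L^2(P)$. Hence $Q(u)\le\liminf Q_h(u_h)\le\ell$, and the claim follows from the minimax principle. Fix a small $h$, and rename the polygon $P$.

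\step{Step 4 --- corrugate the boundary.}
Now $W=0$, and $\sigma$ is a step function of one sign on $\partial P$ with integral $\alpha\ne0$. By \eqref{eq:cont}, we may assume that $\sigma=w\sigma_0$, where $\sigma_0\neq0$ is a constant and $w\ge1$ is a step function equal to $1$ near every vertex.

Divide each of the finitely many segments on which $w$ is a constant greater than $1$ into $n$ equal pieces. On each piece $e$, erect an outward isosceles triangle $T$ whose two legs, denoted together by $e'$, have total length $w|e|$. For large $n$ this produces a polygon $P_n$ homeomorphic to $P$, with $|P_n|\to|P|$. Its perimeter is $\int_{\partial P}w\,ds=\alpha/\sigma_0$. Thus the perimeter-scaled Robin parameter of $P_n$ is exactly $\sigma_0$.

The triangles have height $O(1/n)$. Integration along lines perpendicular to $e$ gives, for $u\in H^1(T)$,
\begin{gather*}
\Big|\int_{e'}u^2\,ds-w\int_eu^2\,ds\Big|\le C\int_T|u||\nabla u|\,dA,\\
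\int_Tu^2\,dA\le\frac Cn\int_eu^2\,ds+\frac C{n^2}\int_T|\nabla u|^2\,dA ,
\end{gather*}
with $C$ independent of $n$. Fix $\lambda<\lambda_k(P;\sigma,0)$. By these estimates and Young's inequality, for large $n$ we have
\[
\int_T(|\nabla u|^2-\lambda u^2)\,dA+\sigma_0\int_{e'}u^2\,ds\ge\int_e(\sigma-C/n)u^2\,ds .
\]
Summing over the triangles shows that each $u\in H^1(P_n)$ satisfies
\[
\int_{P_n}(|\nabla u|^2-\lambda u^2)\,dA+\sigma_0\int_{\partial P_n}u^2\,ds
\ge\int_P(|\nabla u|^2-\lambda u^2)\,dA+\int_{\partial P}(\sigma-C/n)u^2\,ds .
\]
For large $n$ we have $\lambda_k(P;\sigma-C/n,0)>\lambda$ by \eqref{eq:cont}. The right side is then nonnegative on a subspace of $H^1(P_n)$ of codimension at most $k-1$. Hence $\lambda_k(P_n;\sigma_0)\ge\lambda$. Take $\lambda$ close to $\lambda_k(P;\sigma,0)$, and let $\Omega=P_n$ with $n$ large.
\end{proof}

\section{\bf Proof of Theorem \ref{th:holes}}\label{sec:holes}

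For $b\in\C\setminus\{0\}$, let $R_b$ denote reflection in the line through $0$ perpendicular to $b$. Regard $\Sp^3$ as the set of $(a,b)\in\C^2$ with $|a|^2+|b|^2=1$. We use the following result, which descends from a lemma of Karpukhin and Stern \cite[Lemma 4.2]{KS24}.

\begin{theorem}[Kim and Laugesen {\cite[Theorem 5.1]{KL25}}]\label{th:degree}
Let $\phi:\Sp^3\to\Sp^3$ be continuous. Suppose $\phi(a,0)=(a,0)$ when $|a|=1$, and $\phi(R_ba,-b)=(R_b\times R_b)\phi(a,b)$ when $b\neq0$. Then $\phi$ has degree $1$.
\end{theorem}

\subsection*{Part (i): the comparison problem}
Let $\rho=qe^t$, and let $D_\rho$ be the disk of radius $\rho$ centered at $0$. Define
\[
G(r)=\begin{cases}J_1(r)/J_1(q)&\text{if $r\le q$,}\\1&\text{if $r>q$,}\end{cases}
\qquad\quad
W(r)=\begin{cases}0&\text{if $r\le q$,}\\1-r^{-2}&\text{if $r>q$.}\end{cases}
\]
Then $W\ge0$ and $\int_{D_\rho}W\,dA=\alpha/2$. Weinberger's function $Y=G(r)e^{i\theta}$ satisfies $|Y|\le1$ and
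\[
-\Delta Y+WY=Y\quad\text{in $D_\rho$,}\qquad\partial_\nu Y=0\quad\text{on $\partial D_\rho$.}
\]
Put $\eta(r)=|\nabla Y|^2-|Y|^2=G'^2+G^2/r^2-G^2$. Since $|Y|=1$ wherever $W\ne0$, integration by parts gives
\begin{equation}\label{eq:eta}
\int_{D_\rho}\eta\,dA=-\alpha/2 .
\end{equation}
The function $\eta$ is continuous and strictly decreasing on $(0,\infty)$. Indeed, for $r<q$ Bessel's equation gives $\eta'=-4GG'-2(rG'-G)^2/r^3<0$, while for $r\ge q$ we have $\eta=r^{-2}-1$.

\subsection*{Part (i): the upper bound}
Dilate $\Omega$ so that $A=2\pi\rho^2$, and choose $s_0$ such that $\Omega\subset D_{s_0}$. For $|p|=1$ and $0\le s\le s_0$, let
\[
F_{p,s}(z)=z-2\max(z\cdot p-s,0)\,p
\]
be the fold across the line $z\cdot p=s$. For $(a,b)\in\Sp^3$, define
\[
u_{a,b,s}(z)=Y\Big(F_{b/|b|,s}(z)+\frac a{1-|a|}\Big)\quad\text{if $b\neq0$,}\qquad u_{a,0,s}\equiv a .
\]
These functions depend continuously on $(a,b,s)$, uniformly for $z\in\Omega$.

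With $f_1,f_*$ normalized as in Section \ref{sec:orth}, suppose the vector $\int_\Omega u_{a,b,s}(f_1,f_*)\,dA$ never vanishes. Dividing it by its length gives a homotopy $\phi_s:\Sp^3\to\Sp^3$ with $\phi_s(a,0)=(a,0)$. The map $\phi_{s_0}$ depends only on $a\in\overline\D$, so it factors through a contractible space and has degree $0$. On the other hand, $F_{-p,0}=R_p\circ F_{p,0}$ and $Y\circ R_p=R_p\circ Y$, so that $u_{R_ba,-b,0}=R_b\circ u_{a,b,0}$. Thus $\phi_0$ has degree $1$ by Theorem \ref{th:degree}, which is a contradiction. Hence some $u=u_{a,b,s}$, necessarily with $b\ne0$, is orthogonal to $f_1$ and $f_2$.

Let $\Omega_\pm$ be the parts of $\Omega$ on the two sides of the fold line. On each part, $u$ is the composition of $Y$ with an isometry. Write $\Omega_\pm'$ for the images of the parts under these isometries. Since $\eta$ is strictly decreasing,
\[
\int_{\Omega_\pm'}\big(\eta-\eta(\rho)\big)\,dA\le\int_{D_\rho}\big(\eta-\eta(\rho)\big)\,dA,
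\]
with equality only if $\Omega'_\pm=D_\rho$ up to a null set.

Equality cannot hold for both signs. If it did, then the connected open set $\Omega$ would meet both sides of the line, and so would contain a small disk centered on the line. But a small disk centered on the line cannot be covered, up to a null set, by two disks lying on opposite sides of the line.

Add the two inequalities, and use $A=2|D_\rho|$ and \eqref{eq:eta}. We find
\[
\int_\Omega(|\nabla u|^2-|u|^2)\,dA<-\alpha\le-\frac\alpha L\int_{\partial\Omega}|u|^2\,ds .
\]
Now \eqref{eq:rayleigh} gives $\lambda_3<1$, that is, $\lambda_3A<2\pi\rho^2=2\pi q^2e^{2t}$.

\subsection*{Part (i): sharpness}
Suppose $t\le\pi-\arctan q^2$. We claim that $\lambda_2(D_\rho;0,W)\ge1$. Granting this, two copies of $D_\rho$ have total weight $\alpha$, area $2\pi\rho^2$, and third eigenvalue at least $1$. Sharpness then follows from Proposition \ref{pr:approx}.

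To prove the claim, separate variables. Since $G>0$, the lowest eigenvalue with angular factor $e^{\pm i\theta}$ is $1$. Higher angular frequencies give larger eigenvalues. It remains to show that the second radial eigenvalue is at least $1$.

The regular radial solution of $-\Delta y+Wy=y$ equals $J_0(r)>0$ on $[0,q]$. The relation $J_1'(q)=0$ says that $J_1(q)=qJ_0(q)$, and so $-ry'/y=q^2$ at $r=q$. Therefore on $[q,\rho]$ the solution is a positive multiple of
\[
\cos\big(\log(r/q)+\arctan q^2\big).
\]
The Pr\"ufer angle $\arg(y-iry')$, started from $0$ at the origin, thus has the value $t+\arctan q^2\le\pi$ at $r=\rho$. By Sturm's theory, this terminal angle increases strictly with the spectral parameter and equals $\pi$ at the second radial Neumann eigenvalue. Hence that eigenvalue is at least $1$.

\subsection*{Part (ii)}
Let $\beta\ne0$ be the point of $[-1,1]$ nearest to $\alpha/4\pi$. By Proposition \ref{pr:disk}, there is an annulus $N\subset\D$ centered at $0$ on which $\beta(g^2-1)>0$. Move a fraction $\delta$ of the weight from the boundary into $N$, by setting
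\[
\sigma_\delta=(1-\delta)\beta,\qquad W_\delta=2\pi\beta\delta\,1_N/|N| .
\]
These weights have the same sign, and their total is $2\pi\beta$. On the eigenspace of $\mu(\beta)$, which is spanned by $g\cos\theta$ and $g\sin\theta$, the $\delta$-derivative of the form is the $L^2$ inner product multiplied by
\[
\frac{2}{M|N|}\int_N\beta(g^2-1)\,dA>0 .
\]
By first order perturbation theory, we may fix a small $\delta>0$ such that
\[
\mu_\delta:=\lambda_2(\D;\sigma_\delta,W_\delta)>\mu(\beta).
\]

Now repeat the constructions in the proof of \eqref{eq:lower}, with $m=2$, using these modified disks. If $|\alpha|\le4\pi$, then two copies give the value $2\pi\mu_\delta>2\Lambda(\alpha/2)$. If $\alpha>4\pi$, add a thin rectangle of weight $\alpha-4\pi$ with first eigenvalue $\mu_\delta$. The limiting value is $2\pi\mu_\delta+\alpha-4\pi>2\Lambda(\alpha/2)$.

If $\alpha<-4\pi$ then $\mu_\delta>0$. By \eqref{eq:cont}, we may choose $\tau\in(1,|\alpha|/4\pi)$ with $\lambda_2(\D;\tau\sigma_\delta,\tau W_\delta)>0$. Shrink two copies of this disk, and add a thin rectangle of area $1$ and weight $\alpha+4\pi\tau<0$. The limiting value is at least $\alpha+4\pi\tau>2\Lambda(\alpha/2)$.

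In each case Proposition \ref{pr:approx} yields a polygon with $\lambda_3A>2\Lambda(\alpha/2)$. It must be multiply connected, by Theorem \ref{th:main}. \qed

\appendix

\section{\bf The Robin problem on the unit disk}\label{sec:disk}

Here the boundary condition is $\partial_\nu v+\beta v=0$, with no scaling by perimeter.

\begin{proposition}[Disk eigenfunctions; {\cite[Section 5]{FL20}}]\label{pr:disk}
For every $\beta\in\R$, the first eigenfunction is radial. The second eigenvalue $\mu(\beta)$ is double, has the sign of $\beta+1$, and has eigenfunctions $g(r)e^{\pm i\theta}$ with $g(0)=0$ and $g>0$ on $(0,1]$. If $\beta\le0$ then $g$ is strictly increasing. If $\beta>0$ then $g$ increases strictly up to some point of $(0,1)$ and decreases strictly afterward. If $\beta=-1$ then $g$ is a multiple of $r$. If $\beta>-1$ then $g$ is a multiple of $J_1(xr)$, where $x=\sqrt{\mu(\beta)}\in(0,j_{1,1})$ solves $xJ_1'(x)=-\beta J_1(x)$.
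\end{proposition}

Since $xJ_1'+J_1=xJ_0$, we have $\mu(1)=j^2$. Normalize $g(1)=1$. Lommel's integral
\[
\int_0^1J_1(xr)^2\,2r\,dr=J_1'(x)^2+(1-x^{-2})J_1(x)^2
\]
shows for $\beta>-1$ that the mean value of $g^2$ over the disk is
\begin{equation}\label{eq:M}
M=1+\frac{\beta^2-1}{\mu(\beta)} .
\end{equation}
Thus $M\le1$ for $-1<\beta\le1$, and $M=1$ for $\beta=1$. At that parameter the mean of $g^2$ equals its boundary value, which is the reason for the transition at $\alpha=4\pi$ in Theorem \ref{th:main}.

The next lemma is due to Szeg\H{o} \cite{S54} for increasing $g$, and to Freitas and Laugesen \cite[Section 7]{FL20} in general. We include the short proof.

\begin{lemma}[Mean values under conformal maps]\label{le:szego}
Let $-1<\beta\le1$, and let $\varphi$ map a domain $\Omega'$ of finite area conformally or anticonformally onto $\D$. Then $\int_{\Omega'}|v\circ\varphi|^2\,dA\ge M|\Omega'|$, with equality only if $\Omega'$ is a disk.
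\end{lemma}

\begin{proof}
Since $|v|$ is radial, we may assume $\varphi$ is conformal, with $\varphi^{-1}(z)=\sum c_nz^n$. The mean of $|(\varphi^{-1})'|^2$ over the circle of radius $r$ is
\[
I(r)=\sum_{n\ge1}n^2|c_n|^2r^{2n-2},
\]
which increases strictly unless $\varphi^{-1}$ is affine. By Proposition \ref{pr:disk} and \eqref{eq:M}, there is an $r_0\in(0,1)$ such that $g^2-M$ is negative on $(0,r_0)$ and positive on $(r_0,1)$. Because $\int_0^1(g^2-M)\,r\,dr=0$, we obtain
\[
\int_{\Omega'}|v\circ\varphi|^2\,dA-M|\Omega'|=2\pi\int_0^1\big(g(r)^2-M\big)\big(I(r)-I(r_0)\big)\,r\,dr\ge0 .
\]
Equality forces $\varphi^{-1}$ to be affine.
\end{proof}

\end{document}
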